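# Complete monotonicity and Gaussian moment matrices from one volume formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozhasov and Lasserre proved that the volume of $\{g\le 1\}$ is a completely monotone function of the positive definite form $g$. They also proved that the inverse of a normalized Gaussian moment matrix is a Gram matrix of a power of a quadratic form. We obtain both theorems by perturbing $g$ in the polar formula for the volume. An additive perturbation gives the first theorem. A rank-one linear substitution gives the second and produces the inverse matrix explicitly. The proofs use only calculus.

## 1. The theorems

Let $n\ge1$ and let $d=2m\ge2$ be even. Write $\mathcal H_d$ for the space of real forms of degree $d$ on $\mathbb R^n$. Let $\mathcal C\subset\mathcal H_d$ be the open cone of positive definite forms and $\mathcal C^*\subset\mathcal H_d^*$ its dual cone. Let $S$ be the unit sphere, with surface measure $\omega$. Put
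$$f(g)=\operatorname{vol}\{x\in\mathbb R^n:g(x)\le1\},\qquad (s)_p=s(s+1)\cdots(s+p-1).$$

The paper [KL] has two principal theorems, and we prove both in full.

**Theorem A** ([KL, Theorem 1.1]). *Let $\mu$ be the push-forward of Lebesgue measure under the Veronese map $\Theta:\mathbb R^n\to\mathcal C^*$, $\Theta(x)(g)=g(x)$. Then*
$$f(g)=\frac1{\Gamma(1+n/d)}\int_{\mathcal C^*}e^{-\theta(g)}\,d\mu(\theta),\qquad g\in\mathcal C.$$
*The function $f$ is completely monotone on $\mathcal C$: it is smooth, and $(-1)^pD_{u_1}\cdots D_{u_p}f\ge0$ for all $p\ge0$ and $u_1,\dots,u_p\in\mathcal C$.*

For the second theorem, let $v(x)$ be the column of the $N=\binom{m+n-1}{n-1}$ monomials of degree $m$. The *moment matrix* of a measure $\rho$ is $\int vv^{\mathsf T}d\rho$. Let $q(x)=x^{\mathsf T}Qx$, where $Q$ is symmetric and positive definite. The positive normalizing constants $\sigma$ and $k$ of [KL] are given by
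$$(2\sigma^2)^m=\frac{N}{(n/2)_m},\qquad \frac1k=2\binom{m+n-1}{n}=\frac{dN}{n}.$$

**Theorem B** ([KL, Theorem 1.5 and Corollary 1.8]). *The following three measures have the same moment matrix $M$:*

- *the Gaussian probability measure with density proportional to $e^{-q/(2\sigma^2)}$;*
- *the probability measure with density proportional to $e^{-kq^m}$;*
- *the measure $d\nu=N\sqrt{\det Q}\;q^{-m-n/2}\,d\omega/\omega(S)$ on $S$.*

*The matrix $M$ is invertible, and*
$$v(x)^{\mathsf T}M^{-1}v(x)=q(x)^m .$$

## 2. Previous proofs and what is new

**Theorem B.** The only proof of the full statement that I know is in [KL, Section 3]. It has six steps:

1. Rescale the monomials so that $O(n)$ acts by orthogonal matrices, using the invariance of the Bombieri product.
2. Reduce to diagonal $Q$.
3. Reduce to $Q=I$.
4. Invoke the classification of $O(n)$-invariant forms.
5. Determine the remaining constant by a trace computation.
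6. Compare the three measures in two further integral calculations.

This is the invariance-and-trace argument familiar from spherical harmonics. Steps 1–3 can be shortened using the affine invariance of Christoffel functions [LP]. Even then one must show that $M$ is invertible, work out how its inverse transforms, identify the invariant forms, and find the constant.

The new proof replaces steps 1–5 by a comparison of coefficients in one identity: a linear map $I-txa^{\mathsf T}$ near the identity multiplies the volume of an ellipsoid by $1-ta^{\mathsf T}x$. It treats every $Q$ directly and needs no group representation, invariant theory or trace. It also gives a formula for $M^{-1}$, which the invariance argument does not. Step 6 becomes a single formula.

**Theorem A.** The proof in [KL] quotes an identity between integrals over $\{g\le1\}$ and integrals against $e^{-g}$ (see [MS, L1], and [L2] for a recent account). It then differentiates an integral over $\mathbb R^n$ using an integrable majorant. That proof is already short, so the gain here is modest. We derive the identity in two lines and differentiate on the compact sphere, where no tail estimate is needed.

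**Credit for the ingredients.** The polar formulas of Section 3 are classical. So is the resulting spherical integral for a reciprocal determinant, recorded for example in [SD]. The kernel $K_m$ of Section 5 is the homogenized Gegenbauer polynomial $C_m^{n/2}$. For $Q=I$, its reproducing property is a standard consequence of the harmonic decomposition and the addition theorem [DX, Chapter 1], neither of which we use. Proving biorthogonality by integrating generating functions goes back to Hermite and Didon (see [AK]). What is new, to my knowledge, is the derivation of Theorem B from the rank-one volume identity.

## 3. Polar coordinates

Let $g$ be a positive definite form of degree $\ell>0$. Let $h$ be continuous and positively homogeneous of degree $j\ge0$, and put $s=(n+j)/\ell$. Write $x=rz$ with $z\in S$, and substitute $t=g(x)=r^\ell g(z)$. Then
$$h(x)\,dx=\tfrac1\ell\,t^{s-1}dt\cdot h(z)g(z)^{-s}\,d\omega(z).$$
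Integrating over $0<t\le1$, or against $e^{-t}$ over $t>0$, gives
$$\int_{\{g\le1\}}h\,dx=\frac1{\ell s}\int_S hg^{-s}\,d\omega,
\qquad
\int_{\mathbb R^n}he^{-g}\,dx=\frac{\Gamma(s)}{\ell}\int_S hg^{-s}\,d\omega. \tag{1}$$
In particular,
$$\operatorname{vol}\{g\le1\}=\frac1n\int_S g^{-n/\ell}\,d\omega. \tag{2}$$

## 4. Proof of Theorem A

By (1) with $h=1$ and the definition of a push-forward,
$$\Gamma(1+n/d)\,f(g)=\int_{\mathbb R^n}e^{-g(x)}dx=\int_{\mathcal C^*}e^{-\theta(g)}d\mu(\theta).$$
The integrand in (2) is smooth in $(g,z)\in\mathcal C\times S$, and $S$ is compact. Hence $f$ is smooth, and for $u_1,\dots,u_p\in\mathcal C$,
$$(-1)^pD_{u_1}\cdots D_{u_p}f(g)=\frac{(n/d)_p}{n}\int_S u_1\cdots u_p\,g^{-p-n/d}\,d\omega>0.\qquad\blacksquare$$

The same differentiation, applied to the first formula in (1), shows that $g\mapsto\int_{\{g\le1\}}h\,dx$ is completely monotone for every nonnegative form $h$. This is the weighted version in [KL].

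## 5. Proof of Theorem B

Put $Z=\int_S q^{-n/2}d\omega$. By (2), $Z=n\operatorname{vol}\{q\le1\}=\omega(S)/\sqrt{\det Q}$, so
$$d\nu=\frac NZ\,q^{-m-n/2}\,d\omega .$$
Let $M$ be the moment matrix of $\nu$.

**Step 1: a Gram matrix of $q^m$.** Define polynomials $K_j$ by
$$\bigl(1-2\tau\,x^{\mathsf T}Qz+\tau^2q(x)q(z)\bigr)^{-n/2}=\sum_{j\ge0}K_j(x,z)\,\tau^j. \tag{3}$$
By the binomial series, $K_m$ is homogeneous of degree $m$ in each of $x$ and $z$. Thus
$$K_m(x,z)=N\,v(z)^{\mathsf T}G\,v(x)$$
for a constant matrix $G$. At $z=x$, the left side of (3) is $(1-\tau q(x))^{-n}$, whose $\tau^m$-coefficient is $Nq(x)^m$. Hence
$$v(x)^{\mathsf T}G\,v(x)=q(x)^m .$$

**Step 2: $MG=I$.** Fix $a,x\in\mathbb R^n$ and let $t$ be small. The matrix $A=I-txa^{\mathsf T}$ has determinant $1-ta^{\mathsf T}x>0$. Applying (2) to the ellipsoid $\{q\circ A\le1\}=A^{-1}\{q\le1\}$ gives
$$\int_S q\bigl(z-t(a^{\mathsf T}z)x\bigr)^{-n/2}d\omega(z)=\frac{Z}{1-t\,a^{\mathsf T}x}. \tag{4}$$
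Expanding $q$ shows that the integrand is $q(z)^{-n/2}$ times the left side of (3) at $\tau=t\,a^{\mathsf T}z/q(z)$. It is smooth near $t=0$ and $S$ is compact, so we may take Taylor coefficients under the integral. The coefficient of $t^m$ in (4) gives
$$\int_S(a^{\mathsf T}z)^m\,K_m(x,z)\,q(z)^{-m-n/2}\,d\omega(z)=Z\,(a^{\mathsf T}x)^m .$$
Divide by $Z$ and compare the coefficients of the monomials in $a$:
$$\int_S v(z)\,v(z)^{\mathsf T}G\,v(x)\,d\nu(z)=v(x).$$
Thus $MGv(x)=v(x)$ for all $x$. The monomials are linearly independent, so $MG=I$. With Step 1, this proves the Gram identity.

**Step 3: the three measures.** Let $g=cq^b$, where $c>0$ and $b$ is a positive integer. For $h\in\mathcal H_d$, apply the second formula in (1) to both numerator and denominator:
$$\frac{\int he^{-g}dx}{\int e^{-g}dx}
=\frac{\Gamma\bigl(\frac{n}{2b}+\frac mb\bigr)}{\Gamma\bigl(\frac n{2b}\bigr)\,c^{m/b}\,N}\int_S h\,d\nu .$$
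For $g=q/(2\sigma^2)$, the factor on the right is $(n/2)_m(2\sigma^2)^m/N=1$. For $g=kq^m$, it is $n/(dkN)=1$. The three measures therefore have the same moments of degree $d$. $\blacksquare$

**The inverse explicitly.** We have proved $M^{-1}=G$. Expanding (3) therefore gives all entries of the inverse:
$$v(z)^{\mathsf T}M^{-1}v(x)=\frac1N\sum_{j=0}^{\lfloor m/2\rfloor}\frac{(-1)^j\,(n/2)_{m-j}}{j!\,(m-2j)!}\,(2x^{\mathsf T}Qz)^{m-2j}\bigl(q(x)q(z)\bigr)^j .$$
For example, take $n=m=2$ and $Q=I$. The right side is $\frac13\bigl(4(x^{\mathsf T}z)^2-|x|^2|z|^2\bigr)$. In the basis $x_1^2,\,x_1x_2,\,x_2^2$,
$$M=\frac38\begin{pmatrix}3&0&1\\0&1&0\\1&0&3\end{pmatrix},\qquad
G=\frac13\begin{pmatrix}3&0&-1\\0&8&0\\-1&0&3\end{pmatrix}.$$
Indeed $MG=I$ and $v^{\mathsf T}Gv=(x_1^2+x_2^2)^2$.

## 6. The other theorems

The introduction of [KL] states three more theorems, which also follow from Section 3.

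**Theorem C** ([KL, Theorem 1.9]). *Let $g\in\mathcal C$, and take $L^1$ and $L^2$ norms with respect to Lebesgue measure on $\{g\le1\}$. The minimizers of $\|h\|_2/\|h\|_1$ over $\mathcal H_d\setminus\{0\}$ are exactly the nonzero multiples of $g$.*

*Proof.* This is essentially the argument of [KL], made self-contained. Apply the first formula in (1) to $|h|g$ and to $|h|$. The two spherical integrals coincide, so
$$\frac{n+d}{n+2d}\,\|h\|_1=\int_{\{g\le1\}}|h|\,g\,dx\le\|h\|_2\,\|g\|_2 .$$
Equality holds in Cauchy–Schwarz exactly when $|h|=\lambda g$ on $\{g\le1\}$ for some $\lambda>0$. This means that $(h-\lambda g)(h+\lambda g)$ is the zero polynomial, that is, $h=\pm\lambda g$. $\blacksquare$

**Theorem D** ([KL, Theorems 1.11 and 1.12]). *Let $g\in\mathcal H_d$ be nonnegative and nonzero.*

1. *If $n=2$, then $f(g)<\infty$ if and only if every zero of $g$ on $S$ has order at most $d/2-1$. For $d=4$ this holds exactly when $g$ is positive definite.*
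2. *Suppose $n\ge3$, $d\ge4$, and at each zero $z\in S$ the Hessian of $g$ is positive definite on $z^\perp$. Then $f(g)<\infty$.*

*Proof.* The ray through $z\in S$ meets $\{g\le1\}$ in a segment of length $g(z)^{-1/d}\in(0,\infty]$. So (2) remains valid, with the value $\infty$ allowed. Since $S$ is compact, $f(g)<\infty$ if and only if $g^{-n/d}$ is integrable on $S$ near each zero of $g$.

(1) Near a zero of order $r$, the function $g$ is comparable to $|\varphi|^r$, where $\varphi$ is the angle from the zero. The function $|\varphi|^{-2r/d}$ is integrable near $0$ exactly when $r<d/2$. Nonnegativity forces $r$ to be even, so for $d=4$ no zero is allowed.

(2) The gradient of $g$ vanishes at a zero $z$. Taylor's formula gives $g(z+u)\ge c|u|^2$ for small $u\in z^\perp$, with $c>0$. In the chart $u\mapsto(z+u)/|z+u|$ of $S$, we therefore have $g^{-n/d}=O(|u|^{-2n/d})$. This is locally integrable because $2n/d\le n/2<n-1$. $\blacksquare$

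Working on the sphere removes the need for both auxiliary lemmas in [KL, Section 5], which control the integral at infinity and show that the zero set is finite.
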